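\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}_{\mathrm{an}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of Ward's mirror symmetry theorem for elliptic Hopf surfaces: the holomorphic line bundles on a non-algebraic surface obtained from $\bP^1\times E$ by two logarithmic transformations embed fully and faithfully in the cohomological Fukaya category of the mirror non-algebraic Landau-Ginzburg model. The only holomorphic curves we count are bigons in a cylinder and constant triangles. They show that the relevant Floer products are nonzero, and a rescaling of generators makes it unnecessary to know their values. The argument also shows that, up to grading, every object of this Fukaya category is mirror to a line bundle.
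\end{abstract}

\title{A short proof of mirror symmetry for line bundles on elliptic Hopf surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix $\tau$ in the upper half plane, and put $q=e^{2\pi i\tau}$ and $E_\tau=\C^*/q^{\Z}$. The classical Hopf surface $(\C^2\setminus\{0\})/q^{\Z}$ fibers over $\bP^1$ with fiber $E_\tau$. It has no K\"ahler metric, but deleting two fibers leaves the K\"ahler surface $\C^*\times E_\tau$, whose mirror in the sense of Strominger, Yau and Zaslow \cite{SYZ} is
\[ Y=\bigl(\R\times(S^1)^3,\ \omega=dt\wedge d\phi_t+ds\wedge d\phi_s\bigr),\qquad S^1=\R/\Z. \]

The Hopf surface is one of a family of compactifications $S_\tau(\A)$ of $\C^*\times E_\tau$. Here $\A=((m_0,k_0),(m_\infty,k_\infty))$ is a pair of primitive integer vectors with $m_0,m_\infty>0$, the parameters of logarithmic transformations of $\bP^1\times E_\tau$ over $0$ and $\infty$. Ward \cite{Ward} found that the choice of compactification is mirror to a boundary condition on Lagrangians in $Y$:
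\begin{equation}\label{bc}
m_0\phi_t+k_0\phi_s\in\Z\quad\text{for } t\ll0,\qquad\qquad -m_\infty\phi_t+k_\infty\phi_s\in\Z\quad\text{for } t\gg0.
\end{equation}
From Lagrangians satisfying \eqref{bc} she built a Fukaya category $\F(\A)$ over the Novikov field, and a $\C$-linear category $H^0\F_\tau(\A)$ by specializing the Novikov variable. Write $\Pic S$ for the category of holomorphic line bundles on $S$ and sheaf homomorphisms between them. Our purpose is to give a simpler proof of her theorem on the compact surfaces \cite[Theorem 1.0.2]{Ward}.

\begin{thm}\label{main}
If $S_\tau(\A)$ is not algebraic, there is a full and faithful $\C$-linear functor
\[ \Phi_\A:\Pic S_\tau(\A)\to H^0\F_\tau(\A) \]
which takes every line bundle to a Lagrangian section with a unitary flat connection. Moreover, after a change of grading, every object of $H^0\F_\tau(\A)$ is isomorphic to one in the image.
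\end{thm}

The last sentence is a small addition to the original statement. Ward also proves theorems relating open subsets of $S_\tau(\A)$ to wrapped categories, compatibly with restriction. We neither use nor reprove those results. From \cite{Ward} we take only definitions.

Other forms of non-K\"ahler mirror symmetry appear in \cite{AAG,LTY}, but the methods closest to ours come from the toric case. Abouzaid \cite{Ab} splits the Floer complex of two Lagrangian sections according to their lifts to a cotangent bundle, and compares the summands with Morse and then simplicial cochains; Hanlon \cite{Ha} adapts this to boundary conditions like \eqref{bc}. We use the splitting but do not need the comparison. Moving three sections until they share a point, so that only a constant triangle contributes to a product, is a device from \cite[\S5]{Ward}. Normalizing Floer products by rescaling generators is used by Auroux, Katzarkov and Orlov \cite[\S4]{AKO}. Our treatment of localization follows Ganatra, Pardon and Shende \cite{GPS}.

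\subsection{Mirror symmetry for compact surfaces}
The proof in \cite{Ward} has two substantial parts. Continuation maps are shown to be quasi-isomorphisms by a case-by-case analysis of perturbing Hamiltonians. Floer generators are then corrected by their actions, in a way independent of the perturbation, so that the areas and holonomies of triangles cancel.

We replace both parts by Proposition \ref{mult}, which says that multiplication by a nonzero degree-zero class is an isomorphism whenever it does not change the behavior at infinity. This shows at once that continuation maps are invertible and that products of degree-zero generators are nonzero. Nonvanishing suffices, because $\Pic S_\tau(\A)$ is generated by two families of arrows, multiplication by coordinates $z_1$ and $z_2$, with the single relation $z_1z_2=z_2z_1$. Their mirrors commute up to nonzero scalars, and a one-line recursion removes the scalars.

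\subsection{Convergence}
Although $Y$ is not exact, each Floer complex is the sum of an acyclic part and a part in which all curve counts are finite. The specialization of the Novikov variable is performed on the second part (Section \ref{evalsec}), so no completions or convergence estimates are needed.

\subsection{Organization}
Section \ref{surf} describes the surfaces, and Section \ref{lags} the Lagrangians. Section \ref{floer} contains all the arguments about holomorphic curves. Section \ref{fuk} recalls the Fukaya category and computes its morphisms. Section \ref{lb} describes the line bundles, and Section \ref{ms} proves Theorem \ref{main}. Throughout, $\N=\{0,1,2,\dots\}$.

\section{The surfaces $S_\tau(\A)$}\label{surf}

\subsection{Logarithmic transformations}
Let $D(m,k)$ be the quotient of $\C\times E_\tau$ by the $m$-th roots of unity, acting by $\zeta\cdot(v,w)=(\zeta v,\zeta^{-k}w)$. The map $(z,x)=(v^m,v^kw)$ identifies $\{v\ne0\}$ with $\C^*\times E_\tau$. The surface $S_\tau(\A)$ is obtained by gluing $D(m_0,k_0)$ to $D(m_\infty,k_\infty)$ along $(z,x)\mapsto(z^{-1},x)$. Put
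\[ n=m_0k_\infty+m_\infty k_0. \]
If $n=0$, then $(m_\infty,k_\infty)=(m_0,-k_0)$ and the surface is a finite quotient of $\bP^1\times E_\tau$, hence algebraic. \emph{From now on $n\neq0$.}

\subsection{The universal cover}
Since $n\ne0$, the homomorphism
\[ M:(\C^*)^2\to(\C^*)^2,\qquad M(z_1,z_2)=\bigl(z_1^{m_0}z_2^{-m_\infty},\ z_1^{k_0}z_2^{k_\infty}\bigr) \]
is surjective with finite kernel. Let $G=M^{-1}(\{1\}\times q^\Z)$, and define $\ell:G\to\Z$ by $M(\gamma)=(1,q^{\ell(\gamma)})$. Then $\ell$ is surjective with kernel $\ker M$. The following description is also found in \cite[\S2]{Ward}.

\begin{lemma}\label{cover}
The group $G$ acts freely on $\C^2\setminus\{0\}$ with quotient $S_\tau(\A)$.
\end{lemma}

\begin{proof}
If $(\gamma_1,1)\in G$, then $\gamma_1^{m_0}=1$ and $\gamma_1^{k_0}\in q^\Z$, so $\gamma_1=1$. The same holds with the coordinates exchanged, so the action is free.

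Map $\{z_2\ne0\}$ to $D(m_0,k_0)$ by $(v,w)=(z_1y^{-m_\infty},y^n)$, where $y^{m_0}=z_2$. This is independent of $y$, because $n\equiv k_0m_\infty \bmod m_0$. It is a surjective local biholomorphism, and is given by $(z,x)=M(z_1,z_2)$ where $z_1\neq0$. So it is $G$-invariant, and its fibers in $\{z_1\ne0\}$ are $G$-orbits. If $(0,y^{m_0})$ and $(0,(\eta y)^{m_0})$ have the same image, then $\zeta^{k_0}\eta^n\in q^\Z$ for some $m_0$-th root of unity $\zeta$, and the two points differ by $(\zeta\eta^{m_\infty},\eta^{m_0})\in G$. Thus $\{z_2\neq 0\}/G=D(m_0,k_0)$. Exchanging the coordinates gives $\{z_1\ne0\}/G=D(m_\infty,k_\infty)$, with the required gluing.
\end{proof}

\section{Admissible Lagrangians and perturbing Hamiltonians}\label{lags}

Let $B=\R\times S^1$, with coordinates $(t,s)$, so that $Y=T^*B/(\Z\,dt\oplus\Z\,ds)$. For a closed one-form $\alpha$ on $B$, let $L(\alpha)\subset Y$ be the image of its graph. The \emph{period} of $\alpha$ is its integral $a(\alpha)$ around $S^1$.

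\subsection{Topology of Lagrangians}

\begin{defn}[{\cite[\S4]{Ward}}]
A \emph{type-$\A$ Lagrangian} is a connected, properly embedded Lagrangian $L\subset Y$ satisfying \eqref{bc}, such that a lift of $L$ to $\R^4$ is a graph over the $(t,s)$-plane and lies in an affine plane near each end. A \emph{brane} is such an $L$ with a grading, a Pin structure, and a unitary flat connection $\nabla$ on the trivial line bundle.
\end{defn}

\begin{lemma}\label{sections}
The type-$\A$ Lagrangians are the sections $L(\alpha)$, where $\alpha$ is a closed one-form equal to $b_\pm\,dt+a\,ds$ for $\pm t\gg0$, the coefficients $b_\pm$ and $a$ are constant, and
\[ p(\alpha):=(m_0b_-+k_0a,\ -m_\infty b_++k_\infty a)\in\Z^2. \]
\end{lemma}

\begin{proof}
Such sections are clearly of type $\A$. Conversely, let $\tilde L\subset\R^4$ be a lift of a type-$\A$ Lagrangian. It is a graph and $L\cap\{t=0\}$ is compact, so its stabilizer in the deck group is generated by one translation $(r,v_1,v_2)$ of $(s,\phi_t,\phi_s)$, with $r>0$. Each linear function in \eqref{bc} is constant on the corresponding end of $\tilde L$. Hence $m_0v_1+k_0v_2=-m_\infty v_1+k_\infty v_2=0$, and $v_1=v_2=0$ because $n\ne0$.

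Near each end of $\tilde L$, the functions $\phi_t,\phi_s$ are therefore affine in $(t,s)$ and periodic in $s$, so they are independent of $s$. Then $\partial_t\phi_s=\partial_s\phi_t=0$, so $\phi_s$ is constant there, and so is $\phi_t$ by \eqref{bc}. Thus $\tilde L$ meets its translate by $(1,0,0)$. As $L$ is embedded, the two coincide, and $L=L(\alpha)$ for a closed form $\alpha$ on $B$. The coefficient of $ds$ at either end is the period of $\alpha$, and \eqref{bc} says that $p(\alpha)\in\Z^2$.
\end{proof}

Every $(p,a)\in\Z^2\times\R$ arises from some $\alpha$. The Lagrangian determines $\alpha$ up to adding $N_1\,dt+N_2\,ds$ with $N_1,N_2\in\Z$, which changes $(p,a)$ by
\begin{equation}\label{deck}
\bigl((m_0N_1+k_0N_2,\ -m_\infty N_1+k_\infty N_2),\ N_2\bigr).
\end{equation}

A section has a canonical grading, and any other grading only shifts Floer complexes. We fix a Pin structure on $B$ and use it on all sections. This loses nothing, since changing the Pin structure has the same effect on Floer theory as twisting $\nabla$ by a sign. Unless we say otherwise, branes are canonically graded. We write $e^{2\pi i\theta}$, with $\theta\in\R/\Z$, for the holonomy of $\nabla$ around $S^1$.

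\subsection{Perturbing Hamiltonians}
A \emph{type-$\A$ Hamiltonian} is a function $H$ on $B$ equal to $\epsilon_\pm|t|$ for $\pm t\gg0$, where the \emph{slopes} satisfy $0\le\epsilon_-<1/m_0$ and $0\le\epsilon_+<1/m_\infty$. With the convention $\omega(\cdot,X_H)=dH$, its time-one flow $\psi_H$ takes $L(\alpha)$ to $L(\alpha+dH)$.

\section{Floer complexes and products}\label{floer}

In this section we work in $T^*B$. A \emph{graph} $\Gamma=(\alpha,\nabla)$ is the graph of a closed one-form having constant coefficients near each end of $B$, with a unitary flat connection. Any two graphs considered together are assumed to be transverse, and disjoint near both ends. Generators of $CF^*(\Gamma_0,\Gamma_1)$ are the zeros of $\alpha_0-\alpha_1$, graded by the Morse index of a local primitive. Coefficients lie in the Novikov field $\Lambda$, and a curve of area $\lambda$ has weight $T^\lambda$.

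\subsection{$J$-holomorphic curves}\label{curves}
As in \cite{Ward}, we use compatible almost complex structures pulled back from $Y$. They may depend on the domain, but near each end of $Y$ they equal a fixed constant structure.

There is no bubbling, since graphs bound no discs of nonzero area and $\pi_2(T^*B)=0$. Near the ends, the graphs in a finite collection are planar and a positive distance apart. By the monotonicity lemma \cite[Propositions 4.3.1 and 4.7.2]{Sik}, a curve which crosses a long interval of $t$-values in this region has area at least proportional to the length of the interval. So an energy bound gives a bound on $|t|$. As the almost complex structures are periodic in the fibers, Gromov compactness follows. This argument also applies to Floer's equation with Hamiltonian terms given by functions on $B$ with compactly supported differential, since these functions are bounded and leave the equation unchanged near the ends. We therefore have the standard invariance theorem of Floer theory \cite[\S\S8, 12]{Sei}:

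\begin{quote}
\emph{Invariance.} Change the regular almost complex structures within a compact subset of $Y$, and add to each $\alpha_i$ an exact form with compact support. Then there are isomorphisms between the old and new groups $HF^*(\Gamma_i,\Gamma_j)$ which intertwine the products.
\end{quote}

Call a collection of graphs \emph{exact} if their periods agree. Write $\alpha_i=a\,ds+df_i$ and $f_{ij}=f_i-f_j$. By Stokes' theorem, a polygon with inputs $y_1,\dots,y_d$ and output $y_0$ has area
\begin{equation}\label{area}
f_{0d}(y_0)-f_{01}(y_1)-\dots-f_{d-1,d}(y_d).
\end{equation}
So all counts are finite, and we may substitute $e^{2\pi i\tau\lambda}$ for $T^\lambda$. Rescaling the generators removes these weights altogether \cite[\S1.2]{Au}. We obtain ordinary exact Floer theory over $\C$, for which invariance holds as well. \emph{For exact collections we work over $\C$.} Since \eqref{area} confines the strips and triangles to a bounded range of $t$, we can alter the almost complex structures beyond this range without changing any count. We may thus assume that they are standard near the ends, that is, that $t+i\phi_t$ and $s+i\phi_s$ are holomorphic there.

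\subsection{The differential}
An exact pair $(\Gamma_0,\Gamma_1)$, or its function $f=f_{01}$, has one of three \emph{types}. It is \emph{positive} if $f\to+\infty$ at both ends, \emph{negative} if $f\to-\infty$ at both ends, and \emph{mixed} otherwise.

Call a smooth function $F:\R\to\R$ a \emph{well} if it is affine on $t\le-1$ and on $t\ge1$, if $tF'(t)>0$ for $t\ne0$, and if $F''(0)>0$. Sums of wells are wells. Fix a compactly supported function $\beta(t)$ equal to $1$ on $[-1,1]$. We say that $f$ is in \emph{normal form} if
\[ f(t,s)=\pm F(t)+\delta\,\beta(t)\,g(s), \]
where $F$ is a well, $g$ is a Morse function on $S^1$, and $\delta>0$ is so small that $\partial_tf\neq0$ for $t\ne0$. The critical points of $f$ are then those of $g$ on the circle $t=0$. Their indices are those for $g$, raised by one if the sign is negative. By invariance, we may put any positive or negative pair in normal form, using any $g$ and any well with the correct slopes.

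\begin{lemma}\label{diff}
\begin{enumerate}[(a)]
\item For a non-exact or mixed pair, $HF^*(\Gamma_0,\Gamma_1)=0$. For a negative pair, $HF^0(\Gamma_0,\Gamma_1)=0$.
\item For a positive pair, $HF^0(\Gamma_0,\Gamma_1)$ is one-dimensional if $\nabla_0$ and $\nabla_1$ have the same holonomy, and zero otherwise. In normal form, and for a suitable regular almost complex structure, every nonzero cocycle of degree zero has nonzero coefficient at every local minimum of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By invariance we may assume that $\alpha_0-\alpha_1=b(t)\,dt+a\,ds$. In the non-exact case $a\ne0$, and in the mixed case we can take $b$ nowhere zero. In both cases the graphs are disjoint. A negative normal form has no critical point of index zero.

(b) Put $f$ in normal form. Translate by $-\alpha_1$, so that the graphs become the graph of $df$ and the zero section, and use the standard complex structure. The holomorphic function $\Pi=t+i\phi_t$ maps the two graphs onto a closed set $Z\subset\C$. This set is the union of the real axis and a set whose vertical slices are intervals, and which meets the real axis only at $0$. Hence every component of $\C\setminus Z$ is unbounded. Near $0$, the set $Z$ is a union of two arcs.

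Let $u$ be a holomorphic strip. The map $\Pi\circ u$ is bounded, sends the boundary to $Z$, and tends to $0$ at both punctures. If it were not constant, it would be open on the interior. Its image would then meet each component of $\C\setminus Z$ in a bounded, open and relatively closed subset, which must be empty. The image would thus lie in $Z$, contradicting openness near the punctures. So $\Pi\circ u=0$.

All strips therefore lie in the cylinder $\{\Pi=0\}=T^*S^1$, with boundary on the graph of $\delta\,dg$ and the zero section. Near $t=0$ our graphs are products, so the linearized operator splits. Its $\Pi$-component is the invertible operator of a constant strip at a transverse intersection. Its other component is surjective by automatic regularity on surfaces \cite[\S13]{Sei}. Thus $CF^*(\Gamma_0,\Gamma_1)$ is the Floer complex of these two circles in $T^*S^1$. The rigid strips are the evident bigons, one over each arc between consecutive critical points of $g$, and the complex is the Morse complex of $g$ with coefficients in $\Hom(\nabla_0,\nabla_1)$ \cite[\S13]{Sei}. Its cocycles of degree zero are the restrictions of flat sections to the minima of $g$. Both assertions follow.
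\end{proof}

\subsection{The product}

\begin{prop}\label{mult}
Let $\Gamma_0,\Gamma_1,\Gamma_2$ be an exact triple. Let $f$ be one of $f_{01},f_{12}$ and let $h$ be the other, so that $f+h=f_{02}$. Write $HF^*(f)$, $HF^*(h)$ and $HF^*(f+h)$ for the Floer cohomologies of the corresponding pairs. Suppose that $f$ is positive, and that $h$ and $f+h$ have the same type. Then multiplication by any nonzero class $c\in HF^0(f)$ is an isomorphism
\[ HF^*(h)\to HF^*(f+h). \]
\end{prop}

\begin{proof}
In the mixed case both groups vanish. Otherwise we change $\alpha_0$ and $\alpha_2$, using invariance, so that $f$, $h$ and $f+h$ are simultaneously in normal form, as follows.

If $h$ is positive, choose wells for $f$ and $h$, and use their sum for $f+h$. If $h$ is negative, choose wells for $f$ and $-(f+h)$, and use their sum for $-h$. Use one small $\delta$ for all three functions, and take
\[ g_f(s)=-\tfrac18\cos4\pi s,\qquad g_h(s)=-\cos2\pi s,\qquad g_{f+h}=g_f+g_h. \]
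Then $g_{f+h}'(s)=\pi\sin(2\pi s)(2+\cos2\pi s)$. So $h$ and $f+h$ have the same two critical points, $(0,0)$ and $(0,\tfrac12)$, with the same indices, and these two indices differ. The two points are also exactly the local minima of $f$, and $f$ takes equal values at them. By Lemma \ref{diff}(b), $c$ is represented by a cocycle with nonzero coefficient at each.

Consider a rigid triangle whose inputs are a minimum $x$ of $f$ and a critical point $y$ of $h$. The output has the same degree as $y$, so it is $y$ itself. By \eqref{area} the area is
\[ (f+h)(y)-f(x)-h(y)=f(y)-f(x)=0. \]
Hence the triangle is constant and $x=y$. The constant triangle at $y$ is regular. Indeed, its linearized operator has index zero, and an element of the kernel is a holomorphic map to the tangent space at $y$, with boundary on linear Lagrangians and decaying at the punctures; it has zero area by Stokes' theorem, and so vanishes.

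Multiplication by our cocycle therefore sends each of the two generators to a nonzero multiple of the corresponding generator. It is an isomorphism of complexes.
\end{proof}

\section{The Fukaya category}\label{fuk}

\subsection{Definition of the category}
We recall the construction of \cite[\S6]{Ward}. One fixes a set of type-$\A$ Lagrangians meeting every class under compactly supported Hamiltonian isotopy, and for each such $L$ a sequence of type-$\A$ Hamiltonians $H_{L,i}$, $i\in\N$. The only properties of these choices that we use are that, for $i>j$, the Lagrangians $\psi_{H_{L,i}}(L)$ and $\psi_{H_{K,j}}(K)$ are transverse, and the slopes of $H_{L,i}$ exceed those of $H_{K,j}$.

The directed $A_\infty$ category $\cO$ has an object $L^i=\psi_{H_{L,i}}(L)$ for each $i$ and each brane $L$, of any grading, on one of the chosen Lagrangians. The morphisms from $L^i$ to $K^j$ are $CF^*(L^i,K^j)$ if $i>j$. The only other morphisms are multiples of strict units. The category $\F(\A)$ is the localization of $\cO$ at the continuation elements $c_{i,j}\in CF^0(L^i,L^j)$, $i>j$, described below. That is, it is the quotient of \cite{LO} by the cones of these elements.

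\subsection{Weights and evaluation}\label{evalsec}
Fix a form $\alpha$ with $L=L(\alpha)$. Holomorphic polygons lift to $T^*B$, so
\[ CF^*(L^i,K^j)=\bigoplus_{\alpha':\ L(\alpha')=K}CF^*(\alpha+dH_{L,i},\ \alpha'+dH_{K,j}), \]
compatibly with all products. The summand of $\alpha'$ is exact when $a(\alpha')=a(\alpha)$. In that case we call
\[ \nu=(\nu_1,\nu_2)=p(\alpha')-p(\alpha)\in\Z^2 \]
its \emph{weight}. The weight does not depend on the initial choice of $\alpha$, and by \eqref{deck} distinct exact summands have distinct weights. Products of exact summands are exact, and weights add.

Let $\epsilon_-\in(0,1/m_0)$ and $\epsilon_+\in(0,1/m_\infty)$ be the slopes of $H_{L,i}-H_{K,j}$. Up to constants, the function $f$ of the summand of weight $\nu$ is $(\nu_1/m_0+\epsilon_-)|t|$ for $t\ll0$ and $(\nu_2/m_\infty+\epsilon_+)|t|$ for $t\gg0$. Consequently:
\begin{equation}\label{type}
\text{the type of a summand depends only on $\nu$, and is positive exactly when $\nu\in\N^2$.}
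\end{equation}

By Lemma \ref{diff}(b), the weight-zero part of $HF^0(L^i,L^j)$ is a line. The continuation element $c_{i,j}$ is defined in \cite{Ward} by deforming $H_{L,i}-H_{L,j}$ within a compact set to a function with a single local minimum, taking the generator at that minimum, and transporting it back by invariance. Its class therefore spans this line. We use nothing else about it.

By Lemma \ref{diff}(a), the non-exact summands are acyclic. So the exact summands form a subcategory quasi-isomorphic to $\cO$, which contains the continuation elements and whose structure constants are finite sums. The $\C$-linear category is obtained by substituting $T^\lambda\mapsto e^{2\pi i\tau\lambda}$ in this subcategory; we call the result $\cO_\tau$, and its localization $\F_\tau(\A)$. This makes sense for all choices of Hamiltonians. In \cite[\S9]{Ward} the evaluated complexes are computed with Hamiltonians for which the non-exact summands have no generators, and for those our complexes are the same as hers. Floer groups below are those of $\cO_\tau$.

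\subsection{Localization}

\begin{prop}\label{loc}
For $i>j$, the map $HF^*(L^i,K^j)\to H^*\hom_{\F_\tau(\A)}(L^i,K^j)$ is an isomorphism.
\end{prop}

\begin{proof}
Apply Proposition \ref{mult} to each summand, using \eqref{type}. It shows that, for any branes $L,K$, multiplication by continuation elements gives isomorphisms
\begin{equation}\label{cont}
HF^*(L^i,K^j)\to HF^*(L^{i'},K^j)\quad(i'>i>j),\qquad HF^*(L^i,K^{j'})\to HF^*(L^i,K^j)\quad(i>j'>j).
\end{equation}
In particular, if $C$ is the cone of a continuation element, then $\hom(L^i,C)$ is acyclic for all large $i$.

The rest is the algebraic argument of \cite[Lemma 3.37]{GPS}. By definition of the quotient, $\hom_{\F_\tau(\A)}(L^i,K^j)$ has an exhaustive increasing filtration indexed by $r\ge0$. The piece $r=0$ is $CF^*(L^i,K^j)$. For $r\ge1$, the graded piece is a sum of shifts of complexes
\[ \hom(C_r,K^j)\otimes\dots\otimes\hom(C_1,C_2)\otimes\hom(L^i,C_1), \]
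where the $C$'s are cones of continuation elements. Multiplication by $c_{i+1,i}$ preserves the filtration and acts on these complexes through the last factor. Hence the cohomology of each graded piece with $r\geq1$ vanishes in the direct limit over $i$. Direct limits are exact, so
\[ \varinjlim_i HF^*(L^i,K^j)\longrightarrow\varinjlim_i H^*\hom_{\F_\tau(\A)}(L^i,K^j) \]
is an isomorphism. All transition maps are isomorphisms: on the left by \eqref{cont}, and on the right because continuation elements have been inverted.
\end{proof}

\section{Categories of line bundles}\label{lb}

\subsection{Line bundles and their sections}
A character $\chi:G\to\C^*$ defines a flat line bundle $\cL_\chi$ on $S=S_\tau(\A)$. Its sections are the holomorphic functions on $\C^2\setminus\{0\}$ with $\sigma(\gamma z)=\chi(\gamma)\sigma(z)$. Let $\chi_1,\chi_2$ be the two coordinate characters of $G\subset(\C^*)^2$, and put $\chi^\nu=\chi_1^{\nu_1}\chi_2^{\nu_2}$. The next lemma is classical; see \cite{Mall}.

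\begin{lemma}\label{pic}
Every holomorphic line bundle on $S$ is isomorphic to some $\cL_\chi$. The monomials $z_1^{\nu_1}z_2^{\nu_2}$ with $\nu\in\N^2$ and $\chi'=\chi\chi^\nu$ form a basis of $\Hom(\cL_\chi,\cL_{\chi'})$, and composition is multiplication. The character $\chi_2$ has infinite order.
\end{lemma}

\begin{proof}
By Lemma \ref{cover}, $\pi_1(S)=G$, so $b_1(S)=1$. The Euler vector field descends to $S$ and has no zeros, so the Euler characteristic vanishes and $b_2(S)=0$. Every class in $H^2(S,\Z)$ is therefore torsion, and is the Chern class of a flat bundle. A bundle with zero Chern class comes from $H^1(S,\cO_S)$. It too is flat, because $H^1(S,\C)\to H^1(S,\cO_S)$ is onto for every compact complex surface, by degeneration of the Fr\"olicher spectral sequence \cite[IV.2]{BHPV}.

By Hartogs' theorem, a homomorphism $\cL_\chi\to\cL_{\chi'}$ is an entire function, and equivariance says that its Taylor series involves only the stated monomials. Take $\gamma\in G$ with $\ell(\gamma)=1$. Then $|\gamma_1|^{m_0}=|\gamma_2|^{m_\infty}\ne1$. It follows that there are only finitely many such monomials, and that $\chi_2$ has infinite order.
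\end{proof}

\subsection{Characters}
For $(p,a,\theta)\in\Z^2\times\R\times\R/\Z$, define
\[ \chi_{p,a,\theta}(\gamma)=\chi^p(\gamma)\,e^{2\pi i(\theta-\tau a)\ell(\gamma)}. \]

\begin{lemma}\label{char}
Every character of $G$ has this form. We have $\chi_{p,a,\theta}=\chi_{p',a',\theta'}$ if and only if $\theta=\theta'$ and $(p',a')-(p,a)$ has the form \eqref{deck}.
\end{lemma}

\begin{proof}
The map $(a,\theta)\mapsto e^{2\pi i(\theta-\tau a)}$ is an isomorphism $\R\times\R/\Z\to\C^*$. Any character of $G$ agrees on the finite group $\ker M$ with some $\chi^p$, and the ratio factors through $\ell$. This proves the first claim. For the second, note that $\chi_{p,a,\theta}$ is multiplicative in $(p,a,\theta)$. It is trivial on $\ker M$ exactly when the monomial with exponent $p$ is pulled back by $M$, that is, when $p=(m_0N_1+k_0N_2,-m_\infty N_1+k_\infty N_2)$ with $N_1,N_2\in\Z$. In that case $\chi^p=q^{N_2\ell}$ on $G$, so $\chi_{p,a,\theta}=1$ if and only if $a=N_2$ and $\theta=0$.
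\end{proof}

\section{Mirror symmetry for compact surfaces}\label{ms}

\subsection{The mirror functor}
To a brane $L=(L(\alpha),\nabla)$ with holonomy $e^{2\pi i\theta}$ we attach the character
\[ \chi(L)=\chi_{p(\alpha),a(\alpha),\theta}. \]
By Lemma \ref{char}, it is independent of the choice of $\alpha$. Compactly supported Hamiltonian isotopies preserve $(p,a)$, so every character is attached to some brane of our category. We write $\Hom(L,K)$ for the morphisms from $L^0$ to $K^0$ in $H^0\F_\tau(\A)$.

\begin{lemma}\label{lines}
There is a decomposition into lines
\[ \Hom(L,K)=\bigoplus_{\nu\in\N^2:\ \chi(K)=\chi(L)\chi^\nu}W_\nu(L,K). \]
The composite of nonzero elements of weights $\nu$ and $\nu'$ is a nonzero element of weight $\nu+\nu'$, and the identity has weight zero.
\end{lemma}

\begin{proof}
Let $i>j$ and $L=L(\alpha)$. By Lemma \ref{diff} and \eqref{type}, $HF^0(L^i,K^j)$ vanishes unless the holonomies agree. If they agree, it has one line for each $\nu\in\N^2$ such that $K=L(\alpha')$ for a form $\alpha'$ with $(p(\alpha'),a(\alpha'))=(p(\alpha)+\nu,a(\alpha))$. By Lemma \ref{char}, these conditions together say that $\chi(K)=\chi(L)\chi^\nu$.

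Transport the lines to $\Hom(L,K)$ by Proposition \ref{loc} and the isomorphisms $L^i\cong L^0$, $K^j\cong K^0$ given by continuation elements. The resulting lines $W_\nu$ do not depend on $i$ and $j$, since continuation elements span the weight-zero lines and weights add. In particular, the identity has weight zero. A composite can now be computed as a Floer product on objects with indices $2,1,0$. All three summands involved are positive, so the product is nonzero by Proposition \ref{mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each character $\chi$, choose a brane $L_\chi$ with $\chi(L_\chi)=\chi$, and nonzero elements
\[ e_1(\chi)\in W_{(1,0)}(L_\chi,L_{\chi\chi_1}),\qquad e_2(\chi)\in W_{(0,1)}(L_\chi,L_{\chi\chi_2}). \]
By Lemma \ref{lines}, there are scalars $\kappa(\chi)\in\C^*$ with
\[ e_2(\chi\chi_1)\circ e_1(\chi)=\kappa(\chi)\;e_1(\chi\chi_2)\circ e_2(\chi). \]
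Since $\chi_2$ has infinite order, the recursion
\[ \lambda(\chi\chi_2)=\kappa(\chi)\lambda(\chi) \]
has a solution with values in $\C^*$: set $\lambda=1$ at one element of each coset of $\chi_2^{\Z}$, and solve in both directions. After replacing $e_1(\chi)$ by $\lambda(\chi)e_1(\chi)$, we have $\kappa=1$.

Define $\Phi_\A(\cL_\chi)=L_\chi^0$. Send the morphism $z_1^{\nu_1}z_2^{\nu_2}:\cL_\chi\to\cL_{\chi\chi^\nu}$ to the composite of $\nu_1$ arrows $e_1$ and $\nu_2$ arrows $e_2$, starting at $L_\chi$. Because $\kappa=1$, the order of the arrows is immaterial, so $\Phi_\A$ respects composition. By Lemma \ref{pic}, this defines a functor on $\Pic S_\tau(\A)$. By Lemma \ref{lines}, it takes the monomial with exponent $\nu$ to a generator of $W_\nu$. It therefore takes bases to bases, and is full and faithful.

Finally, after a change of grading, any object is $L^i\cong L^0$ for a canonically graded brane $L$. Let $\chi=\chi(L)$. Nonzero elements of $W_0(L,L_\chi)$ and $W_0(L_\chi,L)$ compose in either order to nonzero multiples of the identity. Hence $L^0\cong\Phi_\A(\cL_\chi)$.
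\end{proof}

\begin{remark}[Novikov coefficients]
The proof uses nothing about $e^{2\pi i\tau\lambda}$ except that it is invertible and multiplicative in $\lambda$. Since the non-exact summands are acyclic, the same argument over $\Lambda$ gives a full and faithful functor $\Lambda\otimes_\C\Pic S_\tau(\A)\to H^0\F(\A)$ into the unevaluated category.
\end{remark}

\begin{eg}[Hopf surface]
For $\A=((1,0),(1,1))$, the group $G$ is generated by $(q,q)$, and $\cL_{\chi_2^d}$ is the pullback of $\cO_{\bP^1}(d)$. Its mirror is $L(\alpha_d)$ with the trivial connection, where $\alpha_d=b(t)\,dt$ and $b$ passes from $0$ at the negative end to $-d$ at the positive end. In the Floer complex from $L(\alpha_0)$ to $L(\alpha_d)$, the lift $\alpha_d+N\,dt$ has weight $(N,d-N)$. It is positive exactly when $0\le N\le d$, and its degree-zero class is then mirror to $z_1^Nz_2^{d-N}$.
\end{eg}

\end{document}
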